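\documentclass[11pt,a4paper]{article}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainone}{Theorem~\ref{thm:qch}}
\newtheorem*{maintwo}{Theorem~\ref{thm:all}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\noindent{\Large\bfseries Long cuffs from a separating line}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We give a short proof of the theorem of Basmajian, Parlier and Vlamis that a quasiconformally homogeneous hyperbolic surface with nontrivial fundamental group can fail to have a bounded pants decomposition. The proof counts, modulo two, the crossings of cuffs with a single line. The same count gives their examples of bounded geometry in every infinite topological type.

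\section{Introduction}

A Riemann surface is called \emph{quasiconformally homogeneous} (QCH) when, for some fixed $K$, any of its points can be sent to any other by a $K$-quasiconformal self-homeomorphism. The basic examples are the regular covers of closed hyperbolic surfaces \cite{BCMT}. In their study of QCH ladder surfaces, Basmajian and Vlamis \cite{BV} found that these always have a \emph{bounded pants decomposition}: one whose cuff lengths lie between two positive constants. Basmajian, Parlier and Vlamis \cite[Theorem~4.6]{BPV} then showed that this does not extend to all QCH surfaces. Our purpose is to give a simpler proof of their theorem.

\begin{mainone}
Some QCH hyperbolic Riemann surface is not simply connected and has no bounded pants decomposition. One can take a $\Z^2$-cover of a closed surface of genus two.
\end{mainone}

Kinjo \cite{Kinjo} had earlier found a planar surface that has bounded geometry but no bounded pants decomposition (see also the account in \cite{SW}). By the second result of Basmajian, Parlier and Vlamis \cite[Theorem~5.5]{BPV}, this happens in every infinite topological type. We recover that result too.

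\begin{maintwo}
Let $S$ be a connected orientable surface of infinite type whose boundary components are compact. Then $S$ carries a complete hyperbolic metric of bounded geometry in which each pants decomposition has arbitrarily long cuffs.
\end{maintwo}

The proofs in \cite{BPV}, the only earlier ones we know, look for a pair of pants of large diameter. They combine trigonometric bounds on the diameter of a pair of pants, an induction on systems of arcs, and a construction of wide subsurfaces with four-sided boundary. For the second theorem they also divide into cases according to the space of ends, and use a surgery on pants decompositions due to Balacheff and Parlier \cite{BP}.

None of these steps is needed if one looks instead at the boundary of a union of pants. Take a plane with a handle in each square of a grid, and cover a long segment of the horizontal axis by finitely many pairs of pants. The right half of the axis leaves their union, so it crosses some boundary cuff an odd number of times. The whole axis separates the surface, so it crosses that cuff an even number of times. The cuff therefore meets the axis beyond both ends of the segment, and so it is long.

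Several ingredients are borrowed. The periodic plane with holes is the building block of \cite{BPV}, and a grid of one-holed squares already underlies Buser's hairy torus \cite[Chapter~5]{Buser}. The idea that some cuff must surround a large region appears in the introduction of \cite{BPV}, for the plane minus a lattice, where every cuff bounds a disk in the plane. What we add is that the classical mod~2 intersection count with one line makes this idea work in the presence of genus.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:lines} contains the parity argument, and Section~\ref{sec:planes} applies it to prove Theorem~\ref{thm:qch}. Section~\ref{sec:all} is needed only for Theorem~\ref{thm:all}.

\section{Preliminaries}\label{sec:prelim}

Surfaces are connected and orientable, and their boundary components, if any, are circles. A surface has \emph{infinite type} if its fundamental group is not finitely generated. Hyperbolic surfaces are complete and have geodesic boundary. As in \cite{BPV}, \emph{bounded geometry} means that the lengths of closed geodesics have a positive lower bound and the injectivity radius has a finite upper bound.

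A \emph{pair of pants} is a sphere with three holes, each a boundary circle or a puncture. A \emph{pants decomposition} of a hyperbolic surface is a locally finite family of disjoint simple closed geodesics, the \emph{cuffs}, which includes the boundary curves and cuts the surface into pairs of pants of finite area.

We use the standard fact that a regular cover $X$ of a closed hyperbolic surface $M$ is QCH \cite[Proposition~2.7]{BCMT}, and we recall the reason. Choose $r>0$ so that all disks of radius $2r$ in $X$ are embedded. The center of such a disk can be pushed to any point within distance $r$ by a $K_0$-quasiconformal map supported in the disk, with $K_0$ depending only on $r$: flow for a bounded time along a fixed compactly supported vector field, suitably rotated. Any point of $X$ can then be sent to any other by a deck transformation followed by at most $\lceil \operatorname{diam}(M)/r\rceil$ pushes.

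\section{Separating lines and lengths of cuffs}\label{sec:lines}

A \emph{separating line} in a surface $X$ is a smooth proper embedding $\lambda\colon\R\to X$ whose image misses $\partial X$ and disconnects $X$. A closed curve transverse to $\lambda$ changes sides at each crossing, so it crosses $\lambda$ an even number of times.

\begin{lemma}\label{lem:parity}
Let $\lambda$ be a separating line in $X$, and let $U\subset X$ be a compact subsurface with $\lambda(0)$ in its interior. Then some component of $\partial U$ meets both of the rays $\lambda((-\infty,0])$ and $\lambda([0,\infty))$.
\end{lemma}

\begin{proof}
The rays are closed and $\partial U$ is compact, so a counterexample would remain one after a small isotopy of $U$. We may therefore assume that $\partial U$ is transverse to $\lambda$. The positive ray starts inside $U$ and eventually stays outside. Hence it crosses $\partial U$ an odd number of times, and so it crosses some component $\gamma$ of $\partial U$ an odd number of times. Since the whole line crosses $\gamma$ an even number of times, the negative ray also meets $\gamma$.
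\end{proof}

\begin{proposition}\label{prop:line}
Let $\lambda$ be a separating line in a hyperbolic surface $X$, and let $D_n$ be the distance between $\lambda((-\infty,-n])$ and $\lambda([n,\infty))$. If $D_n\to\infty$, then each pants decomposition of $X$ has arbitrarily long cuffs.
\end{proposition}

\begin{proof}
Fix a pants decomposition and any $n$ with $D_n\geq1$. Let $U$ be the union of the finitely many closed pairs of pants that meet $\lambda([-n,n])$. If $U$ has cusps, cut them off along horocycles of length less than $1$, far enough out to leave this segment untouched. Now $U$ is a compact subsurface with $\lambda([-n,n])$ in its interior. By Lemma~\ref{lem:parity}, some component of $\partial U$ meets both $\lambda((-\infty,-n])$ and $\lambda([n,\infty))$, and so has length at least $2D_n$. It is too long to be one of the horocycles, so it is a cuff.
\end{proof}

\section{Capped planes and a QCH surface}\label{sec:planes}

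Let $\Sigma$ be $\R^2$ with the open disks of radius $\frac14$ about the points of $(\Z+\frac12)^2$ removed. The quotient $T=\Sigma/\Z^2$ is a one-holed torus. Give $T$ a hyperbolic metric with geodesic boundary of length $1$, and lift this metric to $\Sigma$.

\begin{defn}
A \emph{capped plane} is a hyperbolic surface obtained by gluing to each boundary circle of $\Sigma$ its own hyperbolic surface, called a \emph{cap}, along one boundary circle of that cap.
\end{defn}

The caps need not be compact or isometric to one another.

\begin{proposition}\label{prop:capped}
Each pants decomposition of a capped plane $X$ has arbitrarily long cuffs.
\end{proposition}

\begin{proof}
Every cap is attached along a single circle, so the axis $\lambda(t)=(t,0)$ is a separating line in $X$. For the same reason, each of the disjoint vertical strips
\[
[k-\tfrac15,\,k+\tfrac15]\times\R\subset\Sigma,\qquad k\in\Z,
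\]
separates the points of $\Sigma$ on its left from those on its right in $X$. These strips all cover the same compact annulus in $T$. A path across any one of them thus has length at least $\delta$, where $\delta>0$ is the distance between the two boundary curves of that annulus. A path in $X$ from $\lambda((-\infty,-n])$ to $\lambda([n,\infty))$ crosses every strip with $|k|<n$. Hence $D_n\geq(2n-1)\delta$, and Proposition~\ref{prop:line} applies.
\end{proof}

Now let every cap be a copy of $T$, attached to its circle $c\subset\partial\Sigma$ by the projection $c\to\partial T$. The action of $\Z^2$ on $\Sigma$ extends to the resulting capped plane $X$ by permuting the caps. It makes $X$ a regular cover of the double of $T$, a closed hyperbolic surface of genus two. So $X$ is QCH, and it is not simply connected because it has handles. By Proposition~\ref{prop:capped} it has no bounded pants decomposition. This proves the main theorem.

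\begin{theorem}\label{thm:qch}
Some QCH hyperbolic Riemann surface is not simply connected and has no bounded pants decomposition. One can take a $\Z^2$-cover of a closed surface of genus two.
\end{theorem}

The argument applies equally to the QCH surface of \cite{BPV}, in which each hole in column $2i$ is glued to its neighbor in column $2i+1$. There the axis still separates, and so does every second strip.

\section{Capped planes of every infinite type}\label{sec:all}

It remains to realize each infinite topological type by a capped plane of bounded geometry. The topological step is a variant of the decomposition into flute surfaces of McLeay and Parlier \cite[Lemma~3.2]{MP}, which is used in \cite{BPV}. We need only one flute, and we construct it directly.

\begin{lemma}\label{lem:flute}
Every surface $S$ of infinite type is obtained, up to homeomorphism, by gluing to each boundary circle of $\Sigma$ its own surface with non-abelian fundamental group, along one boundary circle of that surface.
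\end{lemma}

\begin{proof}
We first claim that if $V$ has infinite type and $C\subset V$ is compact, then a single simple closed curve cuts $V$ into a surface $A$ containing $C$ and a surface $W$ of infinite type disjoint from $C$. To see this, choose a compact connected subsurface of $V$ that is a neighborhood of $C$ and whose frontier consists of circles. It has finitely many complementary components, so the closure $W$ of one of them has infinite type. The closure $A$ of $V\ssm W$ is connected. If $A\cap W$ consists of more than one circle, join two of the circles by an arc in $W$, and transfer a thin band around the arc from $W$ to $A$. Both surfaces stay connected, $W$ still has infinite type, and the number of common circles drops by one. Repeating this proves the claim.

Let $C_1\subset C_2\subset\cdots$ be compact sets whose interiors cover $S$, and put $V_0=S$ and $c_0=\varnothing$. For $n\geq1$, use the claim to cut $V_{n-1}$ along a curve $c_n$ into a surface $A_n$ and a surface $V_n$ of infinite type. In doing so, take for $C$ the union of $c_{n-1}$, $C_n\cap V_{n-1}$, and three loops independent in $H_1(V_{n-1};\R)$. Then the $A_n$ form a locally finite cover of $S$, and each has first Betti number at least $3$.

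Put $S_1=A_1$. For $n\geq2$, join $c_{n-1}$ to $c_n$ by an arc in $A_n$. A regular neighborhood in $A_n$ of the two curves and the arc is a pair of pants $P_n$. The closure $S_n$ of $A_n\ssm P_n$ is attached along the third boundary circle of $P_n$. It is homeomorphic to $A_n$ cut along the arc, so it is connected and has first Betti number at least $2$. Thus every $S_n$ has a non-abelian free fundamental group, and $S$ is the chain of pants $P_2\cup P_3\cup\cdots$ with one $S_n$ glued to each boundary circle.

Finally, $\Sigma$ is homeomorphic to this chain. Indeed, the plane is exhausted by nested disks, starting with one hole and taking in the others one at a time in spiral order. The boundaries of these disks cut $\Sigma$ into a chain of pants.
\end{proof}

A surface with non-abelian fundamental group can be cut into topological pairs of pants along a locally finite family of disjoint simple closed curves (\cite{AR}; see \cite[Section~4]{ALPSS} for this formulation). Given $S$, do this to each of the surfaces attached to $\Sigma$ in Lemma~\ref{lem:flute}. Make each pair of pants hyperbolic, with boundary geodesics of length $1$ and cusps at its punctures, and perform all gluings by isometries. The result is a surface $X$ homeomorphic to $S$.

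\begin{proposition}\label{prop:geometry}
The surface $X$ is complete and has bounded geometry.
\end{proposition}

\begin{proof}
The pieces of $X$ are $\Sigma$, which covers the compact surface $T$, and pairs of pants of at most three isometry types, with zero, one or two cusps. So the gluing curves have disjoint collars of some uniform width $w>0$. A Cauchy sequence eventually stays in at most two pieces, each of which is complete, so $X$ is complete.

A closed geodesic that crosses a gluing curve has length at least $w$. Any other lies in one piece, and is at least as long as the shortest closed geodesic in $T$ or in one of the three pairs of pants. This gives the lower bound.

The torus $T$ is compact, and so are the three pairs of pants once their cusps are cut off. Hence every point of $X$ lies either within a uniform distance of a closed geodesic of length $1$, or on a closed horocycle of length at most $1$. In both cases it lies on a non-contractible loop of uniformly bounded length, which bounds the injectivity radius from above.
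\end{proof}

Since $X$ is a capped plane, Propositions~\ref{prop:capped} and~\ref{prop:geometry} give the second theorem.

\begin{theorem}\label{thm:all}
Let $S$ be a connected orientable surface of infinite type whose boundary components are compact. Then $S$ carries a complete hyperbolic metric of bounded geometry in which each pants decomposition has arbitrarily long cuffs.
\end{theorem}

\end{document}
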